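# A short proof of Gelaki's classification of minimal triangular pointed Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelaki classified the minimal triangular Hopf algebras in characteristic 0 that are generated by grouplike and skew-primitive elements. We prove his theorem by linear algebra. The $R$-matrix defines a nondegenerate bilinear form, and the form gives operators satisfying $\partial_i x_j-q_{ij}x_j\partial_i=\delta_{ij}$. The trace of this identity determines the signs in the defining relations, and iterating it shows that there are no further relations. The same identity gives a short proof that the generation hypothesis can be replaced by pointedness.

## 1. Introduction

Throughout, $k$ is a field of characteristic 0, not necessarily algebraically closed. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$. A Hopf algebra $A$ with an invertible element $R\in A\otimes A$ is *triangular* if

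$$(\Delta\otimes \mathrm{id})R=R_{13}R_{23},\quad (\mathrm{id}\otimes\Delta)R=R_{13}R_{12},\quad \Delta^{\rm cop}(b)R=R\Delta(b),\quad R_{21}=R^{-1}.$$

It is *minimal* if no proper Hopf subalgebra $B$ satisfies $R\in B\otimes B$. All Hopf algebras are finite-dimensional, which is automatic for minimal ones [R].

### The statement

We recall the definitions of [G, §4]. A *datum* $\mathcal D=(G,F,n)$ consists of:

- a finite abelian group $G$;
- a bicharacter $F:G\times G\to k^\times$ with $F(a,b)F(b,a)=1$, such that $f:a\mapsto F(a,\cdot)$ is an isomorphism onto the character group $G^*$;
- an integer $n_g\ge0$ for each $g$ with $F(g,g)=-1$.

The Hopf algebra $H(\mathcal D)$ is generated by the group $G$, whose elements are grouplike, and by vector spaces $V_g$ of dimension $n_g$. For $a\in G$, $x\in V_g$, $y\in V_h$, the relations and coproduct are

$$xa=F(a,g)\,ax,\qquad xy=F(h,g)\,yx,\qquad \Delta x=x\otimes1+g\otimes x. \tag{1}$$

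It is graded, with $G$ in degree 0 and the $V_g$ in degree 1. Extend each $\alpha\in G^*$ to $H(\mathcal D)$ by zero in positive degrees. For $\xi\in V_g^*$, let $P_\xi$ be the functional supported in degree 1 with $P_\xi(ay)=\delta_{g,h}\,\xi(y)$ for $a\in G$, $y\in V_h$.

Let $\Phi$ be the set of isomorphisms $\varphi:G^*\to G$ such that $\alpha(\varphi(\beta))\,\beta(\varphi(\alpha))=1$ for all $\alpha,\beta$, and $\varphi(f(g))=g$ whenever $n_g\neq0$. Let $S(k)$ be the set of families of isomorphisms $M_g:V_g^*\to V_{g^{-1}}$, for $n_g\ne0$, with $M_g^*=M_{g^{-1}}$. For $T=(\varphi,(M_g))\in\Phi\times S(k)$, the symbol $R_T$ denotes the triangular structure for which $p\mapsto(p\otimes\mathrm{id})R_T$ is the Hopf isomorphism

$$f_T:H(\mathcal D)^{*\rm cop}\to H(\mathcal D),\qquad \alpha\mapsto\varphi(\alpha),\quad P_\xi\mapsto M_g\xi .$$

There is at most one such isomorphism, since its inverse is prescribed on generators. For the $T$ that we construct, its existence will be part of the proof.

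**Theorem 1** (Gelaki [G, Theorem 5.1]). *Let $(A,R)$ be a minimal triangular Hopf algebra generated as an algebra by grouplike and skew-primitive elements. Then $(A,R)\cong(H(\mathcal D),R_T)$ for some datum $\mathcal D$ and some $T\in\Phi\times S(k)$.*

**Theorem 2** (Andruskiewitsch–Etingof–Gelaki [AEG, Corollary 6.3]). *Every minimal triangular pointed Hopf algebra is generated by grouplike and skew-primitive elements. Hence Theorem 1 applies to it.*

### Earlier proofs

I know of three proofs of Theorem 1, all over algebraically closed fields. Etingof and Gelaki [EG, §3] deduce it from the classification of triangular Hopf algebras with the Chevalley property, which rests on Deligne's theorem on Tannakian categories. Masuoka [M, §8] deduces it from a description of minimal quasitriangular pointed Hopf algebras as quotients of Drinfeld doubles of bosonized Nichols algebras. The most elementary is Gelaki's original proof, which we compare with ours in the table below.

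Theorem 2 is obtained in [AEG, §6] from the main theorem of that paper, again using Deligne's theorem. It also follows from Angiono's generation theorem for finite-dimensional pointed Hopf algebras with abelian group of grouplikes [A].

### What is new

The contribution is the proofs. Beyond the formal properties of $R$, the proof of Theorem 1 uses only linear algebra and Maschke's theorem.

| Task | In [G] | Here |
|---|---|---|
| Separate $kG$ from the other generators | Pointedness of $A$ and $A^*$, Radford's biproduct theorem, braided primitive elements | An orthogonal complement |
| Show $F(g,g)=-1$ if $V_g\ne0$ | The theorem $S^4=\mathrm{id}$, proved using the Drinfeld element, and an earlier lemma on skew-primitives | The trace of identity (5) |
| Show that (1) is a full set of relations | The Taft–Wilson theorem, two lemmas of Andruskiewitsch–Schneider, an injectivity theorem for pointed coalgebras | Iteration of identity (5) |
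| Identify $R$ | Computation of $H(\mathcal D)^*$ and of all minimal triangular structures | Restriction of the form to the generators |

Theorem 2 needs one further binomial expansion. The converse result that every $T$ gives a triangular structure is part of a separate theorem [G, Theorem 4.4], which we neither use nor reprove.

Several ideas are borrowed. The self-duality of $A$, the projection onto $kG$ and the substitutions in Step 2 come from [G], and are proved again here. Skew derivations are a standard tool for Nichols algebras (see [AS]), and the trace argument is the classical one for the Weyl algebra. In §4, the binomial argument is well known, and the radical grading is also used in this setting in [HL, §4].

## 2. Two tools

### The form

Let $(A,R)$ be minimal triangular. The first two axioms say that

$$f_R:A^{*\rm cop}\to A,\qquad p\mapsto(p\otimes\mathrm{id})R,$$

is a Hopf algebra map. They also give the standard formula $R^{-1}=(\mathrm{id}\otimes S^{-1})R$. Let $B$ be the image of $f_R$. Both $R$ and $R_{21}=(\mathrm{id}\otimes S^{-1})R$ lie in $A\otimes B$, so $R\in B\otimes B$. By minimality $f_R$ is onto, hence bijective.

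Therefore $\langle a,b\rangle:=f_R^{-1}(a)(b)$ is a nondegenerate bilinear form on $A$. It satisfies $\langle1,a\rangle=\langle a,1\rangle=\varepsilon(a)$ and

$$\langle ab,c\rangle=\langle a,c_{(1)}\rangle\langle b,c_{(2)}\rangle,\qquad \langle a,bc\rangle=\langle a_{(2)},b\rangle\langle a_{(1)},c\rangle, \tag{2}$$

$$b_{(1)}a_{(1)}\,\langle a_{(2)},b_{(2)}\rangle=\langle a_{(1)},b_{(1)}\rangle\,a_{(2)}b_{(2)}, \tag{3}$$

$$\langle Sa,b\rangle=\langle b,a\rangle. \tag{4}$$

Indeed, (2) holds because $f_R^{-1}$ is a bialgebra map. For (3), apply $\langle a,\cdot\rangle\otimes\mathrm{id}$ to $\Delta^{\rm cop}(b)R=R\Delta(b)$. For (4), apply $\langle Sa,\cdot\rangle\otimes\langle b,\cdot\rangle$ to $R_{21}=(\mathrm{id}\otimes S^{-1})R$.

### The commutation identity

Given elements $x_1,\dots,x_r$ of an algebra and a set $I=\{i_1<\dots<i_s\}$, put $x_I=x_{i_1}\cdots x_{i_s}$, with $x_\emptyset=1$.

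**Lemma.** *Let $E\neq0$ be a finite-dimensional algebra, $K\subseteq E$ a subspace, and $x_1,\dots,x_r\in E$. Suppose that linear maps $\partial_1,\dots,\partial_r:E\to E$ vanish on $K$ and satisfy*

$$\partial_i(x_jb)=\delta_{ij}\,b+q_{ij}\,x_j\,\partial_i(b)\qquad(b\in E) \tag{5}$$

*for some $q_{ij}\in k^\times$. Then:*

*(a) $q_{ii}\ne1$ for all $i$.*

*(b) If every $\partial_i$ kills $\sum_I x_Ic_I$, where $c_I\in K$, then $c_I=0$ for all $I\neq\emptyset$. In particular, $\sum_I x_Ic_I=0$ only if all $c_I$ are zero.*

*Proof.* (a) If $q_{ii}=1$, then $\mathrm{id}_E$ is the commutator of $\partial_i$ with left multiplication by $x_i$. Taking traces gives $\dim E=0$, a contradiction.

(b) Let $c\in K$. By (5), $\partial_i(x_Ic)$ is zero if $i\notin I$, and is $x_{I\setminus\{i\}}c$ times a nonzero scalar if $i\in I$. Suppose $I\neq\emptyset$ is maximal with $c_I\ne0$. Then $\prod_{i\in I}\partial_i$ sends the sum to a nonzero multiple of $c_I$, a contradiction. ∎

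## 3. Proof of Theorem 1

Let $G$ be the group of grouplike elements of $A$, and put

$$J=\{b:\langle b,G\rangle=0\}=\{b:\langle G,b\rangle=0\}.$$

The two sets agree by (4). Since $kG$ is a subbialgebra, (2) shows that $J$ is an ideal and a coideal. Its codimension is $|G|$.

**Step 1: $A=kG\oplus J$.** Let $C_m$ be the span of all products of grouplikes and at most $m$ skew-primitives. Then $C_0=kG$, and

$$\Delta C_m\subseteq kG\otimes C_m+A\otimes C_{m-1}\qquad(m\ge1).$$

By (2) and induction, $\langle J^{m+1},C_m\rangle=0$. Since $C_m=A$ for large $m$, the ideal $J$ is nilpotent. The algebra $kG$ is semisimple, so $J\cap kG=0$, and hence $A=kG\oplus J$.

Let $F$ be the restriction of the form to $G\times G$. By (2) and (4) it is a bicharacter with $F(a,b)F(b,a)=1$. In particular $F(g,g)=\pm1$. If $F(a,\cdot)=1$, then $a-1\in J\cap kG=0$. So $f:G\to G^*$ is injective. Thus $G$ is abelian, and $f$ is bijective because $|G^*|\le|G|$.

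**Step 2: the relations.** For every $g\in G$ put

$$V_g=\{x\in J:\Delta x=x\otimes1+g\otimes x\}.$$

Let $a\in G$, $x\in V_g$, $y\in V_h$. Applying (3) to the pairs $(a,x)$ and $(x,y)$ gives

$$xa=F(a,g)\,ax,\qquad yx-F(g,h)\,xy=\langle x,y\rangle(1-hg).$$

In the second equation the left side lies in $J$ and the right side in $kG$, so both vanish. Hence (1) holds in $A$, and

$$\langle V_g,V_h\rangle=0\quad\text{unless } gh=1. \tag{6}$$

**Step 3: $V_g$ is dual to $V_{g^{-1}}$.** Every skew-primitive is a grouplike times an element $z$ with $\Delta z=z\otimes1+g\otimes z$ for some $g$. The projection $\pi:A\to kG$ along $J$ is a coalgebra map fixing $G$, so $z-\pi(z)\in V_g$. Hence $G$ and the $V_g$ generate $A$. By (1),

$$A=kG+\sum_h kG\,V_h+J^2 .$$

For $x\in V_g$, formula (2) reads $\langle x,bc\rangle=\varepsilon(b)\langle x,c\rangle+\langle x,b\rangle\langle g,c\rangle$. Therefore

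$$\langle x,\,kG+J^2\rangle=0,\qquad \langle x,ay\rangle=\langle x,y\rangle\quad(a\in G,\ y\in V_h). \tag{7}$$

If $x$ is orthogonal to $V_{g^{-1}}$, then (6) and (7) give $\langle x,A\rangle=0$, so $x=0$. The same holds with $g$ and $g^{-1}$ exchanged. Thus the pairing $V_g\times V_{g^{-1}}\to k$ is perfect.

**Step 4: the signs and a basis.** Choose a basis of each $V_g$, and list all these vectors as $x_1,\dots,x_r$, with $x_i\in V_{g_i}$. By Step 3 and (6) there are $y_i\in V_{g_i^{-1}}$ with $\langle x_j,y_i\rangle=\delta_{ij}$. Put

$$p_i=\langle\,\cdot\,,y_i\rangle,\qquad \partial_i=(p_i\otimes\mathrm{id})\Delta .$$

Then $\partial_i(kG)=0$, and (2) gives

$$p_i(bc)=p_i(b)\,\varepsilon(c)+\langle b,g_i^{-1}\rangle\,p_i(c). \tag{8}$$

Apply $p_i\otimes\mathrm{id}$ to

$$\Delta(x_jb)=x_jb_{(1)}\otimes b_{(2)}+g_jb_{(1)}\otimes x_jb_{(2)} .$$

By (8), the result is (5) with $q_{ij}=F(g_j,g_i^{-1})=F(g_i,g_j)$. So the Lemma applies with $E=A$ and $K=kG$.

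By part (a), $F(g,g)=-1$ whenever $V_g\ne0$. Let $\mathcal D=(G,F,n)$ with $n_g=\dim V_g$. Steps 2 and 3 give a surjective Hopf algebra map $H(\mathcal D)\to A$.

The relations (1) force $x_i^2=0$, so the elements $x_Ia$, with $a\in G$, span $H(\mathcal D)$. By part (b), their images in $A$ are linearly independent. Hence the map is an isomorphism, and we identify $A$ with $H(\mathcal D)$.

**Step 5: the $R$-matrix.** Put $\varphi=f^{-1}$. It lies in $\Phi$ because $F(a,b)F(b,a)=1$. Using Step 3, define isomorphisms $M_g:V_g^*\to V_{g^{-1}}$ by $\langle M_g\xi,x\rangle=\xi(x)$ for $x\in V_g$.

For $x\in V_g$ and $y\in V_{g^{-1}}$, formulas (4) and (2) give

$$\langle y,x\rangle=\langle Sx,y\rangle=-\langle g^{-1}x,y\rangle=-F(g^{-1},g^{-1})\langle x,y\rangle=\langle x,y\rangle .$$

Taking $y=M_g\xi$ and $x=M_{g^{-1}}\eta$, we get $\xi(M_{g^{-1}}\eta)=\eta(M_g\xi)$. This says that $M_g^*=M_{g^{-1}}$, so $T=(\varphi,(M_g))$ lies in $\Phi\times S(k)$.

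Finally, for $\alpha\in G^*$ the functional $\langle\varphi(\alpha),\cdot\rangle$ agrees with $\alpha$ on $G$ and vanishes on $J$, so it equals $\alpha$. By (6) and (7), $\langle M_g\xi,\cdot\rangle=P_\xi$. Thus the Hopf isomorphism $f_R$ sends $\alpha$ to $\varphi(\alpha)$ and $P_\xi$ to $M_g\xi$. So $f_T$ exists and equals $f_R$, and $R=R_T$. ∎

## 4. Proof of Theorem 2

Let $(A,R)$ be minimal triangular and pointed, and define $G$ and $J$ as before. The simple $A^*$-modules are given by evaluation at the elements of $G$. So $f_R^{-1}(J)$, the annihilator of $kG$, is the Jacobson radical of $A^*$, and $J$ is nilpotent. The rest of Step 1 applies unchanged and gives $A=kG\oplus J$ and the bicharacter $F$.

Since $J$ is an ideal and a coideal, $\Delta J^m\subseteq\sum_s J^s\otimes J^{m-s}$. Hence

$$E=\bigoplus_{m\ge0}E_m,\qquad E_m=J^m/J^{m+1},$$

is a finite-dimensional graded bialgebra, generated by $E_0=kG$ and $E_1$. We shall apply the Lemma to $E$.

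**Generators of $E$.** As a $kG$-bicomodule, $E_1$ is the direct sum of the spaces

$$\{w\in E_1:\Delta w=w\otimes a+b\otimes w\},\qquad a,b\in G.$$

Right multiplication by $G$ permutes these spaces. So $E_1$ has a basis $\{w_ia: 1\le i\le r,\ a\in G\}$ with $\Delta w_i=w_i\otimes1+g_i\otimes w_i$ for some $g_i\in G$.

For $a\in G$, apply (3) to $a$ and a lift of $w_i$ to $J$, and reduce modulo $J^2$. Since $\langle a,J\rangle=0$, this gives

$$w_ia=F(a,g_i)\,aw_i. \tag{9}$$

**Relations in $E$.** We use the following observation.

> If $z\in E_d$ with $d>0$, and $c\in G$ satisfies $\Delta z=z\otimes1+c\otimes z$ and $cz=zc$, then $z=0$.

Otherwise take the least $m\ge2$ with $z^m=0$. By the binomial theorem, the component of $\Delta(z^m)$ in $E_{(m-1)d}\otimes E_d$ is $m\,z^{m-1}c\otimes z\ne0$, a contradiction.

Taking $z=w_i$ and using (9), we obtain $F(g_i,g_i)=-1$. Next take

$$z=w_iw_j-F(g_j,g_i)\,w_jw_i,\qquad c=g_ig_j .$$

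The component of $\Delta z$ in $E_1\otimes E_1$ is

$$\bigl(w_ig_j-F(g_j,g_i)\,g_jw_i\bigr)\otimes w_j+\bigl(g_iw_j-F(g_j,g_i)\,w_jg_i\bigr)\otimes w_i,$$

which vanishes by (9). So $\Delta z=z\otimes1+c\otimes z$. Also $zc=F(c,c)\,cz$ by (9), and $F(c,c)=F(g_i,g_i)F(g_j,g_j)=1$. Hence $z=0$. For $i=j$ this says $w_i^2=0$. Consequently the elements $w_Ia$, with $a\in G$, span $E$.

**The operators.** Define $p_i\in A^*$ to be zero on $kG+J^2$ and to satisfy $p_i(w_ja)=\delta_{ij}$ on $J/J^2$. Then $p_i$ satisfies (8), as we check for $b,c\in G\cup J$:

- If both lie in $G$ or both lie in $J$, both sides are zero.
- If $b\in J$ and $c\in G$, it says $p_i(bc)=p_i(b)$, which holds by definition.
- If $b\in G$ and $c\in J$, it says $p_i(bc)=F(b,g_i^{-1})\,p_i(c)$, which follows from (9).

Write $p_i=\langle\,\cdot\,,y_i\rangle$ with $y_i\in A$. By (2) and nondegeneracy, (8) means that $\Delta y_i=y_i\otimes1+g_i^{-1}\otimes y_i$. So $y_i$ is skew-primitive.

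The operator $\partial_i=(p_i\otimes\mathrm{id})\Delta$ maps $J^m$ into $J^{m-1}$ for $m\ge1$, so it induces an operator $\bar\partial_i$ of degree $-1$ on $E$. This operator is given by the same formula, with $p_i$ regarded as a functional on $E$ supported in degree 1. The computation of Step 4 shows that the $\bar\partial_i$ and $w_j$ satisfy (5) with $q_{ij}=F(g_i,g_j)$. Since the $w_Ia$ span $E$, part (b) of the Lemma gives

$$\bigcap_i\ker\bar\partial_i=E_0. \tag{10}$$

**Conclusion.** Let $A'$ be the subalgebra of $A$ generated by $G$ and the $y_i$. Put $N=\{b:\langle b,A'\rangle=0\}$, so that $N\subseteq J$. By (2) we have $\langle\partial_ib,c\rangle=\langle b,cy_i\rangle$, so $\partial_iN\subseteq N$.

Suppose $N\neq0$. Take the largest $m\ge1$ with $N\subseteq J^m$, and choose $b\in N\setminus J^{m+1}$. Every $\partial_ib$ lies in $N\subseteq J^m$. So the nonzero class of $b$ in $E_m$ is killed by every $\bar\partial_i$, contradicting (10). Hence $N=0$, and $A'=A$ by nondegeneracy. ∎

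## References

[A] I. Angiono, *On Nichols algebras of diagonal type*, J. Reine Angew. Math. 683 (2013), 189–251.

[AEG] N. Andruskiewitsch, P. Etingof and S. Gelaki, *Triangular Hopf algebras with the Chevalley property*, Michigan Math. J. 49 (2001), 277–298; arXiv:math/0008232.

[AS] N. Andruskiewitsch and H.-J. Schneider, *Pointed Hopf algebras*, in: New Directions in Hopf Algebras, MSRI Publ. 43 (2002), 1–68; arXiv:math/0110136.

[EG] P. Etingof and S. Gelaki, *Classification of finite-dimensional triangular Hopf algebras with the Chevalley property*, Math. Res. Lett. 8 (2001), 249–255; arXiv:math/0101049.

[G] S. Gelaki, *Some properties and examples of triangular pointed Hopf algebras*, Math. Res. Lett. 6 (1999), 563–572; arXiv:math/9907106. Numbering follows the arXiv version.

[HL] H.-L. Huang and G. Liu, *On quiver-theoretic description for quasitriangularity of Hopf algebras*, arXiv:0910.2009.

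[M] A. Masuoka, *On minimal quasitriangular pointed Hopf algebras*, J. Math. Sci. Univ. Tokyo 16 (2009), 545–576; arXiv:0911.2282.

[R] D. E. Radford, *Minimal quasitriangular Hopf algebras*, J. Algebra 157 (1993), 285–315.
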